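# A short proof that Euler's equation is a limit of EPDiff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mumford and Michor proved that the EPDiff equations with operator $(1-\frac{\eta^2}{p}\Delta)^p(1-\varepsilon^{-2}\nabla\operatorname{div})$ are solvable on a time interval independent of $\varepsilon$ and $\eta$. They also proved that the solutions converge to those of Euler's equation at the rate $O(\varepsilon+\eta^2)$. We give a short, self-contained proof. After one component is added to the momentum, the parameters enter only through two Fourier multipliers of norm at most one. A single energy inequality then serves for existence, uniqueness, continuity and both rates. As a by-product, the rate improves to $O(\varepsilon^2+\eta^2)$ in dimension at least three.

## 1. The theorem

Fix $n\ge1$, $p\ge1$ and $M>0$. The parameters $\varepsilon,\eta$ lie in $[0,M]$, and $\|\cdot\|_s$ is the norm of $H^s(\mathbb R^n)$. Put
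$$A_\eta=\Big(1-\frac{\eta^2}{p}\Delta\Big)^p,\qquad G_\eta=A_\eta^{-1},\qquad B(v,m)=v\cdot\nabla m+(\operatorname{div}v)\,m+\sum_a m_a\nabla v_a .$$
For $\varepsilon>0$, the EPDiff equation is
$$\partial_t m+B(v,m)=0,\qquad m=L_{\varepsilon,\eta}v:=A_\eta\big(v-\varepsilon^{-2}\nabla\operatorname{div}v\big).\tag{1}$$
For $\varepsilon=0$, with $\mathbb P$ the Leray projection, it is
$$\partial_tA_\eta v+\mathbb P B(v,A_\eta v)=0,\qquad \operatorname{div}v=0.\tag{2}$$
For $\eta=0$, equation (2) is Euler's equation.

### Known results

The main result of Mumford and Michor [MM] consists of their Theorems 3, 4 and 5. Write $v_{\varepsilon,\eta}$ for the solution with initial velocity $v^0$.

* **(MM3)** Let $p>n/2+1$, $k\ge n+2p+4$ and $v^0\in H^{k+p+1}$. On a time interval independent of $(\varepsilon,\eta)\in[0,M]^2$ there is a unique solution $v_{\varepsilon,\eta}(t)\in H^{k+p+1}$. It depends continuously on $(\varepsilon,\eta)$ and is uniformly bounded in the norm
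$$\|v\|_{k,\varepsilon,\eta}^2=\sum_{|\gamma|\le k}\langle L_{\varepsilon,\eta}\partial^\gamma v,\partial^\gamma v\rangle_{L^2}.$$
* **(MM4)** For smooth $v^0$ and every $k$, $\ \|v_{\varepsilon,0}-v_{0,0}\|_k\le C\varepsilon$ on a common time interval.
* **(MM5)** For $\varepsilon>0$, smooth $v^0$ and every $k$, $\ \|v_{\varepsilon,\eta}-v_{\varepsilon,0}\|_k\le C\eta^2$ on a common time interval.

Here "smooth" means $H^\infty=\bigcap_sH^s$, the setting of [MM]. The time and the constants depend on the size of $v^0$ and of $\varepsilon^{-1}\operatorname{div}v^0$. Statements that are uniform as $\varepsilon\to0$ thus concern divergence-free data, as the bound in (MM3) already forces at $t=0$.

The only proof I know is the original one. Later work on the case $\eta=0$ cites it for local well-posedness [GV, NV]. The case $\varepsilon=0$, $p=1$, $n=2,3$, with the rate $\eta^2$, was treated earlier by Linshiz and Titi [LT]. Related limits without the parameter $\varepsilon$ are studied in [CL, LY, SW].

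### The statement proved here

Define
$$E_\varepsilon v=(v,\ \varepsilon^{-1}\operatorname{div}v)\quad(\varepsilon>0),\qquad E_0v=(v,0)\quad(\text{only when }\operatorname{div}v=0).$$

**Theorem.** *Let $s_0=n/2+2p+3$ and $R>0$. There is $T=T(n,p,M,R)>0$ such that the following holds for all $s>s_0$, all $(\varepsilon,\eta)\in[0,M]^2$, and all $U^0=E_\varepsilon v^0\in H^s$ with $\|U^0\|_{s_0}\le R$.*

**(a)** *There is exactly one solution $v$ of (1), or of (2) if $\varepsilon=0$, with $v(0)=v^0$ and $U=E_\varepsilon v\in C([0,T];H^s)$. It satisfies $\|U(t)\|_s\le C\|U^0\|_s$, with $C=C(n,p,M,s)$.*

**(b)** *If $U'$ corresponds to a second such triple $(\varepsilon',\eta',U'^0)$, then*
$$\sup_{[0,T]}\|U-U'\|_{s-2p-2}\le C\big(|\varepsilon-\varepsilon'|+|\eta^2-\eta'^2|+\|U^0-U'^0\|_s\big),$$
*where $C$ depends only on $n,p,M,s$ and a bound for $\|U^0\|_s+\|U'^0\|_s$.*

**(c)** *The solution $U\in C([0,T];H^s)$ depends continuously on $(\varepsilon,\eta,U^0)$, with $U^0$ measured in $H^s$.*

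This contains all three results above. If $\operatorname{div}v^0=0$, then $U^0=(v^0,0)$ for every $\varepsilon$. Parts (a) and (c) with $s=k+p+1>s_0$ then give (MM3), because
$$\|v\|_{k,\varepsilon,\eta}^2=\sum_{|\gamma|\le k}\langle A_\eta\partial^\gamma U,\partial^\gamma U\rangle_{L^2}\le C\|U\|_{k+p}^2 .$$
Part (b) with $s$ large gives (MM4), and gives (MM5) uniformly in $\varepsilon$. With $\varepsilon'=\varepsilon>0$ it also gives (MM5) for data of arbitrary divergence.

### What is new

The proof in [MM] uses four separate energy computations: for the a priori bound, for uniqueness, and for each of the two rates. It also uses a second form of the equation, a compactness argument, and prior existence theorems for $\eta>0$ [TY] and for Euler's equation.

The proof below uses one identity (Lemma 1), one energy inequality (Lemma 2) and one multiplier bound (Lemma 4). Its tools are Plancherel's theorem, Young's convolution inequality, Gronwall's lemma and Picard's theorem for ODEs. No existence theorem for a PDE and no commutator estimate is quoted.

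The conclusion is also stronger. It allows every $p\ge1$, gives a time independent of $s$, and gives Lipschitz dependence on $(\varepsilon,\eta^2)$ over the whole square. Section 5, which is not needed for the Theorem, improves the rate in $\varepsilon$.

Several ingredients are borrowed.

* The pair $(v,\operatorname{div}v)$ is used by Gallouët and Vialard [GV] to view the case $\eta=0$ as an incompressible flow on a cone; see also [NV].
* Estimating the unfiltered variable $A_\eta v$ is the approach of [LT, SW].
* The energy method with regularization is classical [K, MB], and Lemma 2 is an elementary relative of the Kato–Ponce estimate [KP].
* The weights used to control high frequencies are a form of Tao's frequency envelope method; see [KT, IT].

## 2. Removing the singular parameter

We use fields $U:\mathbb R^n\to\mathbb R^{n+1}$ with the convention $\partial_{n+1}=0$. Accordingly, frequencies are regarded as vectors with last component $0$. The formula defining $B$ makes sense for such fields, and reads
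$$B\big((v,q),(y,z)\big)=\big(B(v,y)+z\nabla q,\ \operatorname{div}(zv)\big).\tag{3}$$
Let
$$V_\varepsilon=\{U\in L^2:\ \operatorname{div}U=\varepsilon U_{n+1}\},$$
and let $P_\varepsilon$ be the orthogonal projection onto $V_\varepsilon$. It is a Fourier multiplier: $P_\varepsilon(\xi)$ is the orthogonal projection of $\mathbb C^{n+1}$ whose kernel is spanned by $(i\xi,\varepsilon)$. In particular, scalar multipliers commute with $P_\varepsilon$. For $\varepsilon>0$, every element of $V_\varepsilon$ has the form $E_\varepsilon v$.

**Lemma 1.** *Let $U=E_\varepsilon v\in C([0,T];H^s)$ with $s>s_0$, and put $\mu=A_\eta U$. Then $v$ solves (1), or (2) if $\varepsilon=0$, if and only if*
$$\partial_t\mu+P_\varepsilon Q_\eta(\mu)=0,\qquad\text{where}\quad Q_\eta(\mu):=B(G_\eta\mu,\mu).\tag{4}$$

*Proof.* For $\varepsilon=0$ this follows from (3) and $P_0(y,z)=(\mathbb Py,z)$.

Let $\varepsilon>0$ and put $E^*(y,z)=y-\varepsilon^{-1}\nabla z$, so that $m=E^*\mu$. For any function $z$,
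$$B(v,\nabla z)=\nabla(v\cdot\nabla z)+(\operatorname{div}v)\nabla z=\nabla\operatorname{div}(zv)-z\nabla\operatorname{div}v.\tag{5}$$
By (3) and (5), $B(v,E^*\mu)=E^*B(U,\mu)$. So (1) says that $E^*\big(\partial_t\mu+Q_\eta(\mu)\big)=0$. The symbols of $E^*$ and $P_\varepsilon$ have the same kernel, and $P_\varepsilon\mu=\mu$. Hence this is equivalent to (4). ∎

Equation (4) contains neither $1/\varepsilon$ nor a derivative of order greater than one. The parameters enter only through $P_\varepsilon$ and through the symbol of $G_\eta$,
$$g_\eta(\xi)=(1+\eta^2|\xi|^2/p)^{-p}\in(0,1].$$

*Remark.* In [MM] the case $\varepsilon=0$ is written as $\partial_tm+B(v,m)=0$, $v=G_\eta\mathbb Pm$. Applying $\mathbb P$ and (5) gives (2). Conversely, let $v$ solve (2), and let $m$ solve this linear transport equation with $\mathbb Pm(0)=A_\eta v^0$. Then $y=\mathbb Pm-A_\eta v$ satisfies $\partial_ty+\mathbb PB(v,y)=0$ and $y(0)=0$. Pairing with $y$ and using Gronwall's lemma gives $y=0$. So the two forms describe the same velocities.

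## 3. The estimates

Constants $C$ may depend on $n,p,M$, on Sobolev indices and on the order $K$ defined below. They never depend on $\varepsilon$, $\eta$ or a frequency cutoff. Let $S_N$ be the Fourier cutoff to $|\xi|\le N$.

A *weight of order $K\ge1$* is a radial function $w(\xi)=w(|\xi|)$ such that
$$0<w(\rho)\le w(\lambda\rho)\le\lambda^Kw(\rho)\qquad(\rho>0,\ \lambda\ge1).$$
We also write $w$ for the corresponding multiplier, and put
$$\langle X,Y\rangle_w=\langle wX,wY\rangle_{L^2},\qquad \|X\|_w=\|wX\|_{L^2},\qquad |X|_*=\int(1+|\xi|)\,|\hat X(\xi)|\,d\xi .$$
We normalize $\|\cdot\|_r$ by using the multiplier $\langle\xi\rangle^r$, where $\langle\xi\rangle=(1+M^2|\xi|^2/p)^{1/2}$. With this choice, $\langle\xi\rangle^{2p}g_\eta(\xi)$ is at least $1$ and is nondecreasing in $|\xi|$.

Throughout this section $r>n/2+1$, so $|X|_*\le C\|X\|_r$ by Cauchy–Schwarz. Young's inequality and $\langle\alpha+\beta\rangle^r\le C(\langle\alpha\rangle^r+\langle\beta\rangle^r)$ give the usual product estimates
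$$\big\|\langle\xi\rangle^r(|\hat U|*|\hat X|)\big\|_{L^2}\le C\|U\|_r\|X\|_r,\qquad \|B(U,X)\|_r\le C\|U\|_{r+1}\|X\|_{r+1}.\tag{6}$$
With $\beta=\xi-\alpha$, $\hat U=\hat U(\alpha)$, $\hat X=\hat X(\beta)$ and bilinear dot products, we have
$$\widehat{B(U,X)}(\xi)=ic_n\int\Big[(\beta\cdot\hat U)\hat X+(\alpha\cdot\hat U)\hat X+(\hat U\cdot\hat X)\,\alpha\Big]d\alpha .\tag{7}$$

**Lemma 2 (energy inequality).** *Let $U,X\in V_\varepsilon\cap H^\infty$, and let $w$ be a weight of order $K$. Then*
$$|\langle B(U,X),X\rangle_w|\le C\big(|U|_*\|X\|_w+\|U\|_w|X|_*\big)\|X\|_w,\tag{8}$$
$$\|P_\varepsilon B(U,X)\|_r\le C\|U\|_r\|X\|_{r+1}.\tag{9}$$

*Proof.* Put $\Gamma=P_\varepsilon\big[wB(U,X)-U\cdot\nabla(wX)\big]$. By (7),
$$\hat\Gamma(\xi)=ic_n\int P_\varepsilon(\xi)\Big[\big(w(\xi)-w(\beta)\big)(\beta\cdot\hat U)\hat X+w(\xi)(\alpha\cdot\hat U)\hat X+w(\xi)(\hat U\cdot\hat X)\,\alpha\Big]d\alpha .$$
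Let $\ell=\min(|\alpha|,|\beta|)$ and $h=\max(|\alpha|,|\beta|)$. Then $w(\xi)\le2^Kw(h)$. We bound the three terms in turn.

1. We have $|w(\xi)-w(\beta)|\,|\beta|\le C\ell\,w(h)$. This is clear if $|\beta|=\ell$. If $|\beta|=h$, put $\theta=|\xi|/|\beta|\le2$. Then $w(\xi)/w(\beta)$ lies between $1$ and $\theta^K$, and $|\theta^K-1|\le C|\theta-1|\le C\ell/h$.
2. We have $|\alpha\cdot\hat U|\le\varepsilon|\hat U|$, because $U\in V_\varepsilon$.
3. We have $|P_\varepsilon(\xi)\xi|\le\varepsilon$, because $P_\varepsilon(\xi)$ annihilates $(i\xi,\varepsilon)$. Since $\alpha=\xi-\beta$, it follows that $|P_\varepsilon(\xi)\alpha|\le\min(|\alpha|,\ \varepsilon+|\beta|)\le\varepsilon+\ell$.

So the integrand is at most $C(1+\ell)w(h)|\hat U||\hat X|$. Since
$$(1+\ell)w(h)\le(1+|\alpha|)w(\beta)+w(\alpha)(1+|\beta|),$$
Young's inequality gives
$$\|\Gamma\|_{L^2}\le C\big(|U|_*\|X\|_w+\|U\|_w|X|_*\big).$$
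As $wX\in V_\varepsilon$, an integration by parts gives
$$\langle B(U,X),X\rangle_w=\langle\Gamma,wX\rangle_{L^2}-\tfrac12\int(\operatorname{div}U)\,|wX|^2 ,$$
which proves (8). For $w=\langle\xi\rangle^r$ we have $\|P_\varepsilon B(U,X)\|_r\le\|\Gamma\|_{L^2}+C\|U\|_{L^\infty}\|X\|_{r+1}$, which proves (9). ∎

Applying the lemma to $S_NU,S_NX$ and letting $N\to\infty$ extends (9), and (8) with $w=\langle\xi\rangle^r$, to all $U,X\in V_\varepsilon\cap H^{r+1}$.

For given $(\varepsilon,\eta)$, define the *residual* of a curve $\nu$ by
$$\operatorname{Res}\nu=\partial_t\nu+P_\varepsilon Q_\eta(\nu).$$

**Corollary 3 (stability).** *Let $\mu,\nu\in C^1([0,T];V_\varepsilon\cap H^{r+1})$ satisfy $\|\mu\|_{r+1},\|\nu\|_{r+1}\le D$. Then*
$$\sup_{[0,T]}\|\mu-\nu\|_r\le C_{D,T}\Big(\|\mu(0)-\nu(0)\|_r+\sup_{[0,T]}\|\operatorname{Res}\mu-\operatorname{Res}\nu\|_r\Big).$$

*Proof.* Put $X=\mu-\nu$ and $f=\operatorname{Res}\mu-\operatorname{Res}\nu$. Then
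$$\partial_tX=f-P_\varepsilon B(G_\eta\mu,X)-P_\varepsilon B(G_\eta X,\nu).$$
Pair with $X$ in $H^r$. Use (8) for the second term, (9) for the third, and $g_\eta\le1$. This gives
$$\frac{d}{dt}\|X\|_r^2\le(1+CD)\|X\|_r^2+\|f\|_r^2 .$$
Now apply Gronwall's lemma. ∎

The projections $P_\varepsilon$ are not Lipschitz in $\varepsilon$ uniformly near $\xi=0$. The nonlinearity compensates for this, because it is a divergence (compare the stress tensor in [CL]).

**Lemma 4.** *For $\mu\in H^r$,*
$$\|(P_\varepsilon-P_{\varepsilon'})Q_\eta(\mu)\|_r\le C|\varepsilon-\varepsilon'|\,\|\mu\|_r^2 .$$

*Proof.* The norm of $P_\varepsilon(\xi)-P_{\varepsilon'}(\xi)$ is the sine of the angle between $(i\xi,\varepsilon)$ and $(i\xi,\varepsilon')$. It is therefore at most $|\varepsilon-\varepsilon'|/|\xi|$. By (6), it suffices to show that
$$|\widehat{Q_\eta(\mu)}(\xi)|\le C|\xi|\,(|\hat\mu|*|\hat\mu|)(\xi).\tag{10}$$
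Take $U=G_\eta\mu$ and $X=\mu$ in (7). The first two terms add up to $(\xi\cdot\hat U)\hat X$, which has the required bound. Symmetrizing in $\alpha$ and $\beta$ turns the third term into
$$\tfrac12\big(\hat\mu(\alpha)\cdot\hat\mu(\beta)\big)\big(\phi(\alpha)+\phi(\beta)\big),\qquad \phi(\alpha)=g_\eta(\alpha)\,\alpha .$$
The map $\phi$ is odd. With $b=\eta^2|\alpha|^2$, Bernoulli's inequality gives $|D\phi|\le1+2b(1+b/p)^{-p-1}\le3$. Hence
$$|\phi(\alpha)+\phi(\beta)|=|\phi(\alpha)-\phi(-\beta)|\le3|\xi|.\qquad∎$$

## 4. Proof of the Theorem

Put $r=s-2p-2>n/2+1$ and $\mu^0=A_\eta U^0\in V_\varepsilon$. Note that $\|A_\eta X\|_{\sigma-2p}\le\|X\|_\sigma$ for every $\sigma$.

**Step 1: uniform bounds.** Consider
$$\partial_t\mu_N=-S_NP_\varepsilon Q_\eta(\mu_N),\qquad\mu_N(0)=S_N\mu^0 .$$
This is an ODE in the Hilbert space $S_NV_\varepsilon$, on which all Sobolev norms are equivalent. By (6), its right side is a continuous quadratic map. So it has a solution, which continues as long as it stays bounded. By (8) and $g_\eta\le1$, every weight $w$ satisfies
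$$\frac d{dt}\|\mu_N\|_w^2\le C\,|\mu_N|_*\,\|\mu_N\|_w^2 .\tag{11}$$

First take $w=\langle\xi\rangle^{s_0-2p}$. Then $|\mu_N|_*\le C\|\mu_N\|_w$ and $\|\mu_N(0)\|_w\le R$. So $\mu_N$ exists and satisfies $\|\mu_N\|_w\le2R$ on $[0,T]$, where $T=c(n,p,M)/R$. In particular $\int_0^T|\mu_N|_*\,dt\le C$.

Now (11) gives $\|\mu_N(t)\|_w\le C\|\mu^0\|_w$ for every weight, with $C$ depending on $w$ only through its order. Apply this to
$$w=\langle\xi\rangle^sg_\eta\qquad\text{and}\qquad w=\langle\xi\rangle^sg_\eta\,\chi_\Lambda,\quad\text{where }\chi_\Lambda(\xi)=\min(1,|\xi|/\Lambda).$$
Both are weights of order $s+1$, for all $\eta$ and all $\Lambda>0$. For $U_N=G_\eta\mu_N$ we obtain
$$\|U_N(t)\|_s\le C\|U^0\|_s,\qquad\|(1-S_\Lambda)U_N(t)\|_s\le C\|\chi_\Lambda U^0\|_s .\tag{12}$$
By dominated convergence, $\|\chi_\Lambda U^0\|_s\to0$ as $\Lambda\to\infty$.

From now on, constants may also depend on $T$ and on a bound for the $H^s$ norms of the data. Two data sets may be compared on the interval of length $T=c/R$ whenever both satisfy the hypothesis. The bound for the data in part (b) is taken to be at least $1/R$, so that it also bounds $T$; equivalently, the constant in (b) may depend on $R$.

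**Step 2: existence and uniqueness.** By (12), $\mu_N$ is bounded in $H^{r+2}$. By (6),
$$\|\operatorname{Res}\mu_N\|_r=\|(1-S_N)P_\varepsilon Q_\eta(\mu_N)\|_r\le CN^{-1}\|Q_\eta(\mu_N)\|_{r+1}\le CN^{-1}.$$
Corollary 3 shows that $\mu_N$, and hence $U_N$, is Cauchy in $C([0,T];H^r)$. By (12), for $\Lambda\ge1$,
$$\|U_N-U_{N'}\|_s\le C\Lambda^s\|U_N-U_{N'}\|_0+C\|\chi_\Lambda U^0\|_s .$$
Choosing $\Lambda$ large and then $N,N'$ large, we see that $U_N$ converges in $C([0,T];H^s)$.

The limit $U$ takes values in $V_\varepsilon$ and satisfies (12). Passing to the limit in the integrated ODE shows that $\mu=A_\eta U$ solves (4). If $\varepsilon=0$, then by (3) the ODE preserves the fields with last component zero. So in all cases $U=E_\varepsilon v$ for some $v$, and $v$ is a solution by Lemma 1.

For any solution in the class of part (a), $\mu$ lies in $C^1([0,T];H^{r+1})$ by (4) and (6), and has residual zero. Corollary 3 gives uniqueness. This proves (a).

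**Step 3: both rates.** Let $\mu=A_\eta U$, $\mu'=A_{\eta'}U'$ and
$$\delta=|\varepsilon-\varepsilon'|+|\eta^2-\eta'^2|+\|U^0-U'^0\|_s .$$
Differentiating the symbols with respect to $\eta^2$ gives
$$|g_\eta-g_{\eta'}|\le\delta|\xi|^2,\qquad|g_\eta^{-1}-g_{\eta'}^{-1}|\le C\delta\langle\xi\rangle^{2p}.\tag{13}$$
In particular $\|\mu(0)-\mu'(0)\|_{r+2}\le C\delta$.

The curve $\mu'$ lies in $V_{\varepsilon'}$. We replace it by the following curve in $V_\varepsilon$:
$$\nu(t)=\mu(0)-\int_0^tP_\varepsilon Q_{\eta'}(\mu')\,d\tau .$$
By (4) for $\mu'$,
$$\nu(t)-\mu'(t)=\mu(0)-\mu'(0)-\int_0^t(P_\varepsilon-P_{\varepsilon'})Q_{\eta'}(\mu')\,d\tau .$$
Lemma 4, with index $r+2$, gives $\|\nu-\mu'\|_{r+2}\le C\delta$. In particular $\nu$ is bounded in $H^{r+2}$. Its residual for the parameters $(\varepsilon,\eta)$ is
$$\operatorname{Res}\nu=P_\varepsilon B\big((G_\eta-G_{\eta'})\nu,\ \nu\big)+P_\varepsilon\big(Q_{\eta'}(\nu)-Q_{\eta'}(\mu')\big).$$
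Both terms are at most $C\delta$ in $H^r$: the first by (9) and (13), the second by (6).

Since $\nu(0)=\mu(0)$, Corollary 3 gives $\|\mu-\nu\|_r\le C\delta$. Hence $\|\mu-\mu'\|_r\le C\delta$. Finally,
$$U-U'=G_\eta(\mu-\mu')+(G_\eta-G_{\eta'})\mu',$$
so (13) gives $\|U-U'\|_r\le C\delta$. This proves (b).

**Step 4: continuity in $H^s$.** We have $\|\chi_\Lambda U'^0\|_s\le\|\chi_\Lambda U^0\|_s+\delta$. So (b) and (12) give, for $\Lambda\ge1$,
$$\sup_{[0,T]}\|U-U'\|_s\le C\Lambda^s\delta+C\|\chi_\Lambda U^0\|_s .$$
Let $\delta\to0$ and then $\Lambda\to\infty$. This proves (c). ∎

## 5. A by-product: second order in $\varepsilon$

**Proposition.** *Let $n\ge2$, let $v^0\in H^\infty$ be divergence free, and let $0<\varepsilon\le M$. Put $\kappa=\varepsilon^2$ if $n\ge3$, and $\kappa=\varepsilon^2\sqrt{\log(2+1/\varepsilon)}$ if $n=2$. Then for every $k$,*
$$\sup_{[0,T]}\|v_{\varepsilon,\eta}-v_{0,0}\|_k\le C(\kappa+\eta^2),$$
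*with $C$ independent of $\varepsilon$ and $\eta$.*

*Proof.* Here $O(\cdot)$ denotes a bound in every $H^k$, uniform in $t,\varepsilon,\eta$. By part (b), it suffices to compare $v=v_{\varepsilon,\eta}$ with $v_{0,\eta}$.

Write $\mu=A_\eta E_\varepsilon v=(y,z)$. Part (b) with $\varepsilon'=0$ and $\eta'=\eta$ gives $z=O(\varepsilon)$. By (3),
$$Q_\eta(\mu)=\big(F,\operatorname{div}(zv)\big),\qquad F=B(G_\eta y,y)+z\nabla G_\eta z .$$
The last component of (4) is
$$\partial_t\hat z=-\frac{|\xi|^2\,i\xi\cdot\widehat{zv}+i\varepsilon\,\xi\cdot\hat F}{\varepsilon^2+|\xi|^2},\qquad z(0)=0 .$$
Let $u=y-\mathbb Py$. Since $\operatorname{div}y=\varepsilon z$, we have $|\hat u|=\varepsilon|\hat z|/|\xi|$. So (10) gives
$$|\hat u(t)|\le\int_0^t\Big(\varepsilon|\widehat{zv}|+C\varepsilon^2\frac{|\xi|}{\varepsilon^2+|\xi|^2}\,\big(|\hat\mu|*|\hat\mu|\big)\Big)d\tau .$$
By (6), the first term contributes $O(\varepsilon^2)$, and so does the second on $|\xi|\ge1$. On $|\xi|\le1$, use $|\hat\mu|*|\hat\mu|\le C\|\mu\|_0^2$ and
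$$\varepsilon^4\int_{|\xi|\le1}\frac{|\xi|^2\,d\xi}{(\varepsilon^2+|\xi|^2)^2}\le C\kappa^2 .$$
Thus $u=O(\kappa)$.

The first $n$ components of a field orthogonal to $V_\varepsilon$ form a gradient. So (4) gives $\partial_t\mathbb Py+\mathbb PF=0$. For the parameters $(0,\eta)$, the curve $(\mathbb Py,0)\in V_0$ therefore has residual
$$\Big(\mathbb P\big[B(G_\eta\mathbb Py,\mathbb Py)-B(G_\eta y,y)-z\nabla G_\eta z\big],\ 0\Big),$$
which is $O(\kappa)$ by (6). Corollary 3 gives $\mathbb Py-A_\eta v_{0,\eta}=O(\kappa)$. Adding $u$ and applying $G_\eta$ gives $v-v_{0,\eta}=O(\kappa)$. ∎
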